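\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\vntimes}{\mathbin{\overline\otimes}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\phi}{\varphi}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
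\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Structure of Operator-Valued Twisted Araki--Woods Algebras]{Short Proofs of the Structure Theorems for Operator-Valued Twisted Araki--Woods Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar and Wirth proved that an operator-valued twisted Araki--Woods algebra over a type I factor is the tensor product of this factor with a scalar-valued twisted Araki--Woods algebra. They also computed the modular data of the vacuum weight over an arbitrary base algebra. We give short self-contained proofs of both results. The proof of the first uses no disintegration and works for all twists and without separability. The proof of the second obtains the modular group and the modular conjugation from one rigidity lemma. Infinite weights and unbounded field operators are allowed throughout.
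\end{abstract}

\maketitle

\section{Introduction}

Many von Neumann algebras of interest in mathematical physics and free probability are generated by field operators on a Fock space. A basic feature of these algebras is that their modular theory is visible on the one-particle space. For Bose fields this was shown by Eckmann and Osterwalder \cite{EO73}. The same phenomenon occurs for Shlyakhtenko's free Araki--Woods factors \cite{Shl97} and for their $q$-deformations due to Hiai \cite{Hia03}. Correa da Silva and Lechner \cite{CL23} treated all these cases at once, working on the twisted Fock spaces of Bo\.{z}ejko and Speicher \cite{BS94}.

In the operator-valued theory, which goes back to Shlyakhtenko \cite{Shl99}, the one-particle space is a bimodule over a von Neumann algebra $M$. Wirth \cite{Wir22} identified the modular structure that such a bimodule should carry, called it a Tomita correspondence, and studied the associated free Fock space construction. For recent applications see \cite{KuW26,VW26}.

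Kumar and Wirth \cite{KW25} combined these two lines of work. Their data are a normal semi-finite faithful weight $\phi$ on $M$, a Tomita correspondence $(\H,\J,(\U_t))$ over $(M,\phi)$ and a twist $\T$ on $\H\otimes_\phi\H$. From these they build a von Neumann algebra $\Gamma_\T(\H,\J,(\U_t))$ on a twisted Fock bimodule, with a conditional expectation $E_\T$ onto $M$. They prove three theorems, which we cite in the numbering of the arXiv version. Theorem 3.7 says that a separable Tomita correspondence over a type I factor is the tensor product of $L^2(M)$ with a Tomita correspondence $(H,J,(U_t))$ over $\IC$. Theorem 6.3 says that in this situation, if $\T$ is braided, compatible and local, then
\[
\Gamma_\T(\H,\J,(\U_t))\cong M\vntimes\Gamma_T(H,J,(U_t))
\]
for a twist $T$ of the same kind, with $E_\T$ corresponding to the vacuum slice map. Theorem 5.18 says that for such twists and arbitrary $M$, the modular group and conjugation of $\phi\circ E_\T$ are the second quantizations of $(\U_t)$ and $\J$.

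To our knowledge, the proofs in \cite{KW25} are the only ones in this generality. The type I results are derived there from a direct integral decomposition of Tomita correspondences over semi-finite algebras. The modular data are found with the help of a second weight on the algebra of right fields, a comparison of the two Hilbert algebras, an analytic continuation and two inductions on the particle number. Faithfulness of $E_\T$ is referred to \cite{Wir22}.

In this article we give simpler proofs of all three theorems. First, over a type I factor every bimodule map between multiples of $L^2(M)$ acts only on the multiplicity space. Applied to $\U_t$ and $\J$, this classifies Tomita correspondences in a few lines, and no measure theory is needed. Second, compressing an operator-valued field operator by a vector of $L^2(M)$ gives a scalar-valued field operator. This identity determines the commutant and yields both inclusions of the tensor product decomposition at once. It uses neither separability nor the Yang--Baxter equation, compatibility or locality. Third, a unitary that conjugates the algebra into itself and fixes all vectors with at most one particle is the identity. Both modular formulas follow from this fact and a computation on the one-particle space that involves only one weight.

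Several ingredients are taken from earlier work. The definitions, the idea of cancelling the modular action in $\U_t$, the factorization of the twist and of the Fock bimodule, and the spectral truncation in Lemma \ref{lem:real} come from \cite{KW25}. The plan of passing from the one-particle space to the Fock space is also followed in \cite{CL23,KW25}. The estimates for creation operators are those of \cite{BS94}, and the density of bounded vectors is due to Okayasu, Ozawa and Tomatsu \cite{OOT17}. We include proofs of these facts, so that no result of \cite{KW25} or \cite{Wir22} is assumed. The disintegration over general semi-finite algebras and the factoriality criteria of \cite{KW25} are not treated here.

\subsection*{Outline of the article}
Section \ref{sec:prelim} lists the standard facts we use and proves two density lemmas. In Section \ref{sec:corr} we classify Tomita correspondences over type I factors (Theorem \ref{thm:corr}). Section \ref{sec:fields} recalls the construction of the algebras. Their modular theory is determined in Section \ref{sec:modular} (Theorem \ref{thm:modular}). Section \ref{sec:typeI}, which can be read without Section \ref{sec:modular}, contains the tensor product decomposition (Theorem \ref{thm:typeI}).

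\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument, and the adjoint of an anti-linear operator $S$ is given by $\langle g,Sh\rangle=\langle h,S^*g\rangle$. A bounded operator $y$ \emph{commutes} with a self-adjoint operator $b$ if $yb\subset by$, or equivalently if it commutes with all bounded Borel functions of $b$. For any core $D$ of $b$, this holds if and only if
\begin{equation}\label{eq:commute}
\langle bv,yw\rangle=\langle y^*v,bw\rangle\qquad(v,w\in D).
\end{equation}

\subsection{Weights and Conditional Expectations}

Throughout, $\phi$ is a normal semi-finite faithful weight on a von Neumann algebra $M$. We write $\n_\phi=\{x\in M\mid\phi(x^*x)<\infty\}$, denote the GNS map by $\Lambda_\phi\colon\n_\phi\to L^2(M)$, and let $S_\phi=J_\phi\Delta_\phi^{1/2}$ be the closure of $\Lambda_\phi(x)\mapsto\Lambda_\phi(x^*)$. Thus $S_\phi^*=J_\phi S_\phi J_\phi$ and $J_\phi MJ_\phi=M'$. The modular group is $\sigma^\phi_t=\Delta_\phi^{it}\cdot\Delta_\phi^{-it}$. The right action on $L^2(M)$ is $um=J_\phi m^*J_\phi u$, and we put $\Lambda'_\phi(m)=J_\phi\Lambda_\phi(m^*)$ for $m\in\n_\phi^*$. Besides Tomita's theorem, we use three standard facts.
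\begin{enumerate}[(W1)]
\item $\Lambda_\phi(x)m=x\Lambda_\phi'(m)$ for $x\in\n_\phi$ and $m\in\n_\phi^*$ \cite[Chapters VI and VII]{Tak03}.
\item The entire analytic elements for $\sigma^\phi$ are $\sigma$-strongly dense in $M$. For each such element $x$ there is $C>0$ with $\phi(x^*a^*ax)\leq C\phi(a^*a)$ for all $a\in M$ \cite[Sections VIII.2 and VIII.3]{Tak03}.
\item If $E\colon N\to M$ is a faithful normal conditional expectation, then $\psi=\phi\circ E$ is normal, semi-finite and faithful. The isometry $j\colon\Lambda_\phi(m)\mapsto\Lambda_\psi(m)$ is left $M$-linear and satisfies $j^*xj=E(x)$ for $x\in N$, $J_\psi j=jJ_\phi$ and $\Delta_\psi^{it}j=j\Delta_\phi^{it}$ \cite[Theorem IX.4.2 and its proof]{Tak03}.
\end{enumerate}

\subsection{Correspondences}

A \emph{correspondence} over $M$ is a Hilbert space $\H$ with commuting normal unital left and right actions of $M$. A vector $\xi\in\H$ is \emph{left bounded} if $\Lambda'_\phi(m)\mapsto\xi m$, $m\in\n_\phi^*$, extends to a bounded operator $L(\xi)\colon L^2(M)\to\H$. It is \emph{right bounded} if $\Lambda_\phi(m)\mapsto m\xi$, $m\in\n_\phi$, extends to a bounded operator $R(\xi)$, and \emph{bounded} if both conditions hold. Clearly $L(\xi)$ determines $\xi$, and $L(X\xi)=XL(\xi)$ for every bounded right module map $X$.

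The following facts can be found in \cite[Section IX.3]{Tak03}. Left bounded vectors are dense. For such vectors $L(\xi)^*L(\xi')\in M$, and
\begin{equation}\label{eq:norm}
\phi(L(\xi)^*L(\xi))=\norm{\xi}^2.
\end{equation}
The relative tensor product of two correspondences is spanned by vectors $\xi\otimes_\phi\eta$ with $\xi$ left bounded or $\eta$ right bounded, and
\begin{equation}\label{eq:fusion}
\langle\xi\otimes_\phi\eta,\xi'\otimes_\phi\eta'\rangle
=\langle\eta,L(\xi)^*L(\xi')\eta'\rangle
=\langle\xi,\xi'\cdot J_\phi R(\eta')^*R(\eta)J_\phi\rangle,
\end{equation}
each expression being valid whenever it is defined. In particular, $\xi\mapsto\xi\otimes_\phi\eta$ is continuous if $\eta$ is right bounded. The relative tensor product is associative, and it is functorial for bounded bimodule maps.

The next lemma is a case of \cite[Theorem 1]{OOT17}. We give a short proof by Connes' $2\times2$ matrix trick \cite{Con73}.

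\begin{lemma}\label{lem:bounded}
The bounded vectors are dense in every correspondence.
\end{lemma}
\begin{proof}
Let $\xi$ be left bounded and $\chi=\phi+\langle\xi,\cdot\,\xi\rangle$. Consider the weight $[x_{kl}]\mapsto\phi(x_{11})+\chi(x_{22})$ on $M\otimes M_2(\IC)$. Its modular group fixes $1\otimes e_{11}$ and $1\otimes e_{22}$, so $x\otimes e_{12}$ is entire analytic for a $\sigma$-strongly dense set of $x\in M$. For such $x$, (W2) applied to $x\otimes e_{12}$ and $a\otimes e_{11}$ gives
\[
\norm{ax\xi}^2\leq\chi(x^*a^*ax)\leq C\phi(a^*a)\qquad(a\in M).
\]
Hence the left bounded vector $x\xi$ is also right bounded, and these vectors approximate $\xi$.
\end{proof}

\subsection{Tomita Correspondences}

\begin{definition}[\cite{Wir22}]
A \emph{Tomita correspondence} $(\H,\J,(\U_t))$ over $(M,\phi)$ consists of a correspondence $\H$, an anti-unitary involution $\J$ and a strongly continuous unitary group $(\U_t)$ on $\H$ such that, for $x,y\in M$, $\xi\in\H$ and $t\in\IR$,
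\[
\J(x\xi y)=y^*(\J\xi)x^*,\qquad
\U_t(x\xi y)=\sigma^\phi_t(x)(\U_t\xi)\sigma^\phi_t(y),\qquad
\J\U_t=\U_t\J.
\]
\end{definition}

It is immediate that $\U_t$ preserves left and right boundedness and that $\J$ interchanges them, with
\begin{equation}\label{eq:LR}
L(\U_t\xi)=\U_tL(\xi)\Delta_\phi^{-it},\qquad
R(\U_t\eta)=\U_tR(\eta)\Delta_\phi^{-it},\qquad
R(\J\xi)=\J L(\xi)J_\phi.
\end{equation}
Write $\U_t=\A^{it}$ with $\A$ positive and non-singular, and let $\S=\J\A^{1/2}$. This is the operator denoted by $\J\U_{-i/2}$ in \cite{KW25}. Since $\J\A\J=\A^{-1}$, it is a closed involution with $\S^*=\J\S\J=\J\A^{-1/2}$ and $\S^*\S=\A$. The real subspace
\[
\H_\IR=\{\xi\in\dom(\S)\mid\xi\text{ is left bounded and }\S\xi=\xi\}
\]
is invariant under $(\U_t)$.

\begin{lemma}\label{lem:core}
The space $\H_\IR+i\H_\IR$ is a core for $\S$. In particular, it is dense in $\H$.
\end{lemma}
\begin{proof}
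Let $G=\exp(-(\log\A)^2)$. Both $G$ and $\A^{1/2}G$ have the form $\int f(t)\U_t\,dt$ with $f\in L^1(\IR)$, so they preserve bounded vectors by \eqref{eq:LR}. If $\zeta$ is bounded and $\xi=G\zeta$, then $\xi$ and $\S\xi$ are therefore left bounded, and
\[
\xi=\tfrac12(\xi+\S\xi)+i\cdot\tfrac1{2i}(\xi-\S\xi)\in\H_\IR+i\H_\IR.
\]
The operator $(1+\A)^{1/2}G$ is bounded, self-adjoint and injective. By Lemma \ref{lem:bounded} it maps the bounded vectors onto a dense subspace. As $\norm{(1+\A)^{1/2}\,\cdot\,}$ is the graph norm of $\S$, the vectors $G\zeta$ form a core.
\end{proof}

For $M=\IC$ we use the letters $H$, $J$, $U_t$, $S_H$ and $H_\IR$. In this case all vectors are bounded, so $H_\IR$ is closed.

\section{Tomita Correspondences over Type I Factors}\label{sec:corr}

In this section we classify Tomita correspondences over a type I factor. For a Hilbert space $H$, we view $L^2(M)\otimes H$ as a correspondence with both actions on the first factor. The only input is the following well-known lemma.

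\begin{lemma}\label{lem:multiple}
Let $M$ be a type I factor. Every correspondence over $M$ is unitarily equivalent to some $L^2(M)\otimes H$, and every bounded bimodule map on $L^2(M)\otimes H$ has the form $1\otimes X$.
\end{lemma}
\begin{proof}
Write $M=B(K)$, so that $L^2(M)=K\otimes\overline K$ with $M^{\mathrm{op}}\cong B(\overline K)$ acting on the second factor. Normal unital representations of $B(K)$ are multiples of the identity representation. Thus $\H=K\otimes H_1$ as a left module. The right action takes values in $1\otimes B(H_1)$, so for the same reason $H_1=\overline K\otimes H$. The second claim holds because the two actions generate $B(L^2(M))\otimes1$.
\end{proof}

\begin{theorem}\label{thm:corr}
Let $M$ be a type I factor and $(\H,\J,(\U_t))$ a Tomita correspondence over $(M,\phi)$. There are a Tomita correspondence $(H,J,(U_t))$ over $\IC$ and a unitary bimodule map $\H\to L^2(M)\otimes H$ under which
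\[
\J=J_\phi\otimes J,\qquad\U_t=\Delta_\phi^{it}\otimes U_t\quad(t\in\IR).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:multiple} we may assume $\H=L^2(M)\otimes H$. Choose any anti-unitary involution $C$ on $H$. The unitaries $\U_t(\Delta_\phi^{-it}\otimes1)$ and $\J(J_\phi\otimes C)$ are bimodule maps, so they have the form $1\otimes U_t$ and $1\otimes X$. With $J=XC$ we obtain the two formulas. The family $(1\otimes U_t)$ is strongly continuous by its definition. The relations $U_{s+t}=U_sU_t$, $J^2=1$ and $JU_t=U_tJ$ follow from the same relations on $\H$ and on $L^2(M)$.
\end{proof}

\section{Twists and Field Operators}\label{sec:fields}

In this section $M$ is arbitrary and $(\H,\J,(\U_t))$ is a Tomita correspondence over $(M,\phi)$. We recall the construction of \cite{KW25} and check that the objects in the two remaining theorems are well defined.

\subsection{The Algebras}

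For a bounded bimodule map $\T$ on $\H\otimes_\phi\H$, let $\T_k$ denote its action on the factors $k$ and $k+1$ of $\H^{\otimes_\phi n}$. Define
\[
P_{\T,1}=1,\qquad P_{\T,n+1}=(1\otimes_\phi P_{\T,n})R_{n+1},\qquad
R_{n+1}=1+\T_1+\T_1\T_2+\dots+\T_1\cdots\T_n.
\]
The map $\T$ is a \emph{twist} if $\norm\T\leq1$ and $P_{\T,n}\geq0$ for all $n$. In this case let $\F_n$ be the separated completion of $\H^{\otimes_\phi n}$ for the form $\langle\,\cdot\,,P_{\T,n}\,\cdot\,\rangle$, and let $\F_0=L^2(M)$. Note that $\F_1=\H$. The \emph{twisted Fock bimodule} is the correspondence $\F=\F_\T(\H)=\bigoplus_{n\geq0}\F_n$. We write $\F_\fin$ for the algebraic direct sum and $\iota\colon L^2(M)\to\F$ for the inclusion.

For left bounded $\xi\in\H$, the \emph{creation operator} $a^*(\xi)$ acts on $\F_0$ as $L(\xi)$ and on $\F_n$, $n\geq 1$, by $\eta\mapsto\xi\otimes_\phi\eta$.

\begin{lemma}\label{lem:field}
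The map $a^*(\xi)\colon\F_n\to\F_{n+1}$ is a well-defined right module map of norm at most $\sqrt{n+1}\,\norm{L(\xi)}$. If $a(\xi)$ denotes the degreewise adjoint, with $a(\xi)\F_0=0$, then $a^*(\xi)+a(\xi)$ is essentially self-adjoint on $\F_\fin$.
\end{lemma}
\begin{proof}
Since $\norm{R_{n+1}}\leq n+1$, we have $P_{\T,n+1}^2=P_{\T,n+1}P_{\T,n+1}^*\leq(n+1)^2(1\otimes_\phi P_{\T,n})^2$. Taking square roots and using that $P_{\T,n}$ commutes with the left action, we get
\[
\langle\xi\otimes_\phi\eta,P_{\T,n+1}(\xi\otimes_\phi\eta)\rangle
\leq(n+1)\langle\eta,L(\xi)^*L(\xi)P_{\T,n}\eta\rangle
\leq(n+1)\norm{L(\xi)}^2\langle\eta,P_{\T,n}\eta\rangle.
\]
It follows that for $v\in\F_0\oplus\dots\oplus\F_n$,
\[
\norm{(a^*(\xi)+a(\xi))^kv}\leq(2\norm{L(\xi)})^k\sqrt{(n+k)!/n!}\,\norm v.
\]
So $\F_\fin$ consists of analytic vectors, and a symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite{Nel59}.
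\end{proof}

The closure $s_\T(\xi)$ of $a^*(\xi)+a(\xi)$ is the \emph{field operator}. It commutes with the right action and satisfies $s_\T(\xi)\iota=L(\xi)$.

\begin{definition}
The \emph{operator-valued twisted Araki--Woods algebra} $N=\Gamma_\T(\H,\J,(\U_t))$ is the von Neumann algebra on $\F$ generated by the left action of $M$ and the bounded Borel functions of $s_\T(\xi)$, $\xi\in\H_\IR$.
\end{definition}

Since $N$ commutes with the right action, $E_\T(x)=\iota^*x\iota$ defines a normal conditional expectation from $N$ onto $M$. We put $\hat\phi=\phi\circ E_\T$.

\subsection{Compatibility and Locality}

By \eqref{eq:fusion} and \eqref{eq:LR}, the formulas
\begin{align*}
\J^{(n)}(\xi_1\otimes_\phi\dots\otimes_\phi\xi_n)&=\J\xi_n\otimes_\phi\dots\otimes_\phi\J\xi_1,\\
\U_t^{(n)}(\xi_1\otimes_\phi\dots\otimes_\phi\xi_n)&=\U_t\xi_1\otimes_\phi\dots\otimes_\phi\U_t\xi_n
\end{align*}
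for bounded vectors $\xi_k$ define anti-unitary and unitary operators that make $\H^{\otimes_\phi n}$ a Tomita correspondence. A twist is \emph{braided} if $\T_1\T_2\T_1=\T_2\T_1\T_2$. A braided twist is \emph{compatible} if it commutes with $\J^{(2)}$ and with all $\U_t^{(2)}$.

Let $\T$ be braided and compatible. For a permutation $\pi\in S_n$, the product $\T_\pi$ of the $\T_k$ along a reduced word for $\pi$ does not depend on the word. The summands of $R_{n+1}$ correspond to the shortest representatives of the right cosets of $S_1\times S_n$ in $S_{n+1}$, so $P_{\T,n}=\sum_{\pi\in S_n}\T_\pi$, as in \cite{BS94}. Now $\U_t^{(n)}$ commutes with each $\T_k$. Moreover $\J^{(n)}\T_k\J^{(n)}=\T_{n-k}$, so conjugation by $\J^{(n)}$ permutes the $\T_\pi$. Hence $\U_t^{(n)}$ and $\J^{(n)}$ commute with $P_{\T,n}$. Together with $\Delta_\phi^{it}$ and $J_\phi$ on $\F_0$, they induce unitaries $\F_\T(\U_t)$ and an anti-unitary involution $\F_\T(\J)$ on $\F$.

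Conjugation by $\F_\T(\U_t)$ sends $m\in M$ to $\sigma^\phi_t(m)$ and $s_\T(\xi)$ to $s_\T(\U_t\xi)$. Therefore
\begin{equation}\label{eq:normalize}
\F_\T(\U_t)N\F_\T(\U_t)^*=N.
\end{equation}
Conjugation by $\F_\T(\J)$ interchanges the left and right action. It sends $a^*(\xi)$ to the right creation operator $v\mapsto v\otimes_\phi\J\xi$, and hence $s_\T(\xi)$ to the corresponding \emph{right field operator} $d_\T(\J\xi)$. Note that $\J\H_\IR$ is the set of right bounded vectors fixed by $\S^*$.

\begin{definition}
A braided compatible twist is \emph{local} if $s_\T(\xi)$ and $d_\T(\eta)$ commute strongly for all $\xi\in\H_\IR$ and $\eta\in\J\H_\IR$.
\end{definition}

The right action always commutes with $N$, and by symmetry the left action commutes with the right field operators. Thus locality is equivalent to
\begin{equation}\label{eq:local}
\F_\T(\J)N\F_\T(\J)\subset N'.
\end{equation}

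\section{Modular Theory}\label{sec:modular}

In this section $\T$ is a local braided compatible twist, and we write $s(\xi)$ for $s_\T(\xi)$. We first identify $\F$ with the GNS space of $\hat\phi$ and then compute the modular data. The only induction on the particle number is contained in the following lemma.

\begin{lemma}\label{lem:generate}
Let $\mathcal G\subset\F$ be a closed subspace such that $\F_0\subset\mathcal G$ and $s(\xi)(\mathcal G\cap\F_\fin)\subset\mathcal G$ for all $\xi\in\H_\IR$. Then $\mathcal G=\F$.
\end{lemma}
\begin{proof}
Suppose that $\F_0,\dots,\F_n\subset\mathcal G$. For $\xi\in\H_\IR$ and $v\in\F_n$ we have $a^*(\xi)v=s(\xi)v-a(\xi)v\in\mathcal G$. These vectors are total in $\F_{n+1}$. Indeed, $\H_\IR$ is total in $\H$ by Lemma \ref{lem:core}, and $a^*(\xi)v$ is continuous in $\xi$ if $v\in\Lambda'_\phi(\n_\phi^*)$ or $v$ is a right bounded vector of $\H^{\otimes_\phi n}$.
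\end{proof}

\begin{proposition}\label{prop:GNS}
The sets $N\F_0$ and $N'\F_0$ are total in $\F$, and $E_\T$ is faithful. The GNS space of $\hat\phi$ can be identified with $\F$, as a left $N$-module, in such a way that
\begin{enumerate}[(a)]
\item for $x\in\n_{\hat\phi}$, the vector $\Lambda_{\hat\phi}(x)$ is left bounded with $L(\Lambda_{\hat\phi}(x))=x\iota$;
\item $J_{\hat\phi}$ and $\Delta_{\hat\phi}^{it}$ restrict to $J_\phi$ and $\Delta_\phi^{it}$ on $\F_0$, and $J_{\hat\phi}m^*J_{\hat\phi}v=vm$ for $m\in M$, $v\in\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
The projection onto the closed span of $N\F_0$ lies in $N'$, so it commutes with the field operators. By Lemma \ref{lem:generate} it equals $1$. Applying $\F_\T(\J)$ and \eqref{eq:local}, we see that $N'\F_0$ is total as well. If $E_\T(x^*x)=0$, then $x$ vanishes on $\F_0$, hence on $N'\F_0$, and so $x=0$.

Let $j\colon L^2(M)\to L^2(N,\hat\phi)$ be the isometry from (W3). The projection $p$ onto the closed span of $J_{\hat\phi}NjL^2(M)=N'jL^2(M)$ lies in $N$, and $E_\T(1-p)=j^*(1-p)j=0$. Thus $p=1$ and $NjL^2(M)$ is total. Since $j^*xj=\iota^*x\iota$ for $x\in N$, the map $xju\mapsto x\iota u$ extends to an $N$-linear unitary. We use it to identify the two spaces, so that $j=\iota$.

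The first part of (b) is now (W3). The two right actions in the second part agree on $\F_0$ and commute with $N$, so they agree everywhere. Finally, (W1) for $\hat\phi$ gives $\Lambda_{\hat\phi}(x)m=x\Lambda'_{\hat\phi}(m)=x\iota\Lambda'_\phi(m)$ for $m\in\n_\phi^*$, which is (a).
\end{proof}

By (a), $\Lambda_{\hat\phi}$ is the map $\Lambda_\T\colon x\mapsto L^{-1}(x\iota)$ of \cite{KW25}. We write $S_\T=J_\T\Delta_\T^{1/2}$ for $S_{\hat\phi}$. These are the modular data of the left Hilbert algebra $\Lambda_\T(\n_{\hat\phi}\cap\n_{\hat\phi}^*)$.

\begin{lemma}\label{lem:real}
Let $\zeta\in\F$ be left bounded. If a self-adjoint operator $b$ affiliated with $N$ satisfies $\F_0\subset\dom(b)$ and $b\iota=L(\zeta)$, then $\zeta\in\dom(S_\T)$ and $S_\T\zeta=\zeta$.
\end{lemma}
\begin{proof}
Let $p_r=1_{[-r,r]}(b)$. The element $x_r=bp_r\in N$ is self-adjoint and $x_r\iota=L(p_r\zeta)$. By \eqref{eq:norm} we have $\hat\phi(x_r^2)=\norm{p_r\zeta}^2<\infty$, so $\Lambda_{\hat\phi}(x_r)=p_r\zeta$ by Proposition \ref{prop:GNS}(a). Thus $S_\T p_r\zeta=p_r\zeta$. Let $r\to\infty$ and use that $S_\T$ is closed.
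\end{proof}

The next lemma is the rigidity property mentioned in the introduction.

\begin{lemma}\label{lem:rigid}
If $W$ is a unitary on $\F$ with $WNW^*\subset N$ and $W=1$ on $\F_0\oplus\F_1$, then $W=1$.
\end{lemma}
\begin{proof}
Let $\xi\in\H_\IR$. The self-adjoint operators $s(\xi)$ and $b=Ws(\xi)W^*$ agree on $\F_0$, because $s(\xi)\F_0\subset\F_1$. Both are affiliated with $N$, so they are defined and agree on the total set $N'\F_0$. If $v\in\F_\fin$ is fixed by $W$, then $v\in\dom(b)$ and
\[
\langle Ws(\xi)v,w\rangle=\langle bv,w\rangle=\langle v,bw\rangle=\langle v,s(\xi)w\rangle=\langle s(\xi)v,w\rangle\qquad(w\in N'\F_0).
\]
Hence $s(\xi)v$ is fixed by $W$, and Lemma \ref{lem:generate} applies to $\ker(W-1)$.
\end{proof}

\begin{theorem}\label{thm:modular}
If $\T$ is a local braided compatible twist, then
\[
\Delta_\T^{it}=\F_\T(\U_t)\quad(t\in\IR),\qquad J_\T=\F_\T(\J).
\]
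In particular, equality holds in \eqref{eq:local}.
\end{theorem}
\begin{proof}
Consider the unitaries $W=J_\T\F_\T(\J)$ and $W_t=\Delta_\T^{it}\F_\T(\U_{-t})$. By \eqref{eq:local}, \eqref{eq:normalize} and Tomita's theorem, they conjugate $N$ into itself. By Proposition \ref{prop:GNS}(b) they are the identity on $\F_0$, and $W$ is a right module map. In view of Lemma \ref{lem:rigid}, it remains to show that $J_\T=\J$ and $\Delta_\T^{it}=\U_t$ on $\H$.

For $\xi\in\H_\IR$ we have $s(\xi)\iota=L(\xi)$ and $Ws(\xi)W^*\iota=L(W\xi)$. By Lemma \ref{lem:real}, $S_\T$ fixes both $\xi$ and $W\xi=J_\T\J\xi$. Since $S_\T^*=J_\T S_\T J_\T$, this means
\[
S_\T\xi=\xi,\qquad S_\T^*\J\xi=\J\xi.
\]
Lemma \ref{lem:core} now gives $\S\subset S_\T$ and $\J\S\J\subset S_\T^*$. Therefore
\[
\A=(\J\S\J)\S\subset S_\T^*S_\T=\Delta_\T.
\]
As $\A$ is self-adjoint in $\H$, the resolvents of $\Delta_\T$ restrict to those of $\A$. So $\H$ reduces $\Delta_\T$ and $\Delta_\T^{it}|_\H=\U_t$. The inclusion $\S\subset S_\T$ then reads $\J\A^{1/2}=J_\T\A^{1/2}$, and $\A^{1/2}$ has dense range in $\H$. Thus $J_\T|_\H=\J$.
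\end{proof}

\section{The Tensor Product Decomposition over Type I Factors}\label{sec:typeI}

In this section $M$ is a type I factor and $\T$ is an arbitrary twist. By Theorem \ref{thm:corr} we may assume that $\H=L^2(M)\otimes H$, $\J=J_\phi\otimes J$ and $\U_t=\Delta_\phi^{it}\otimes U_t$. Then $\S$ and $\S^*$ extend the algebraic tensor products $S_\phi\odot S_H$ and $S_\phi^*\odot S_H^*$, respectively.

\subsection{The Fock Bimodule}

For Hilbert spaces $G_1$ and $G_2$, it follows from \eqref{eq:fusion} that
\begin{equation}\label{eq:identify}
(L^2(M)\otimes G_1)\otimes_\phi(L^2(M)\otimes G_2)\to L^2(M)\otimes G_1\otimes G_2,\quad
\xi\otimes_\phi(u\otimes g)\mapsto L(\xi)u\otimes g
\end{equation}
is an isometric bimodule map. It sends $(\Lambda_\phi(x)\otimes g_1)\otimes_\phi(u\otimes g_2)$ to $xu\otimes g_1\otimes g_2$, so it is unitary, associative and natural in $G_1$ and $G_2$. We use it to identify $\H^{\otimes_\phi n}$ with $L^2(M)\otimes H^{\otimes n}$. For $u_1,\dots,u_n$ in the Tomita algebra of $\phi$, this identification reads
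\[
(u_1\otimes h_1)\otimes_\phi\dots\otimes_\phi(u_n\otimes h_n)=u_1\cdots u_n\otimes h_1\otimes\dots\otimes h_n.
\]
On the Tomita algebra $J_\phi$ reverses products and $\Delta_\phi^{it}$ preserves them. Hence $\J^{(n)}=J_\phi\otimes J^{(n)}$ and $\U_t^{(n)}=\Delta_\phi^{it}\otimes U_t^{(n)}$.

By Lemma \ref{lem:multiple}, $\T=1\otimes T$ for a contraction $T$ on $H\otimes H$. Naturality gives $\T_k=1\otimes T_k$ and $P_{\T,n}=1\otimes P_{T,n}$. Thus $T$ is a twist, it is braided or compatible exactly when $\T$ is, and
\[
\F_\T(\H)=L^2(M)\otimes\F_T(H).
\]
Here $\iota u=u\otimes\Omega$, where $\Omega$ is the vacuum vector of $\F_T(H)$. In the compatible case we also have $\F_\T(\J)=J_\phi\otimes\F_T(J)$.

\subsection{Slices of Field Operators}

For $u\in L^2(M)$ let $V_u$ denote the map $g\mapsto u\otimes g$, on whichever Hilbert space is at hand. For left bounded $\xi\in\H$ define
\[
\xi[u]=V_u^*L(\xi)u\in H.
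\]
By \eqref{eq:identify} we have $V_u^*a^*(\xi)V_uf=\xi[u]\otimes f$ for $f\in H^{\otimes n}$. So $V_u^*a^*(\xi)V_u$ is the scalar-valued creation operator of $\xi[u]$. Adding the adjoint in each degree, we obtain
\begin{equation}\label{eq:slice}
V_u^*s_\T(\xi)V_uf=s_T(\xi[u])f\qquad(f\in\F_T(H)_\fin).
\end{equation}

\begin{lemma}\label{lem:slice}
We have $\{\xi[u]\mid\xi\in\H_\IR,\ u\in L^2(M)\}=H_\IR$.
\end{lemma}
\begin{proof}
Choose a positive $x\in\n_\phi$ and $u\in L^2(M)$ with $\langle u,xu\rangle=1$. If $h\in H_\IR$, then $\xi=\Lambda_\phi(x)\otimes h\in\H_\IR$ and $\xi[u]=h$.

Conversely, let $\xi\in\H_\IR$. Since $H_\IR$ is closed and $\xi[u]$ is continuous in $u$, it suffices to treat $u=\Lambda'_\phi(m)$ with $m\in\n_\phi^*$. Then $\xi[u]=V_u^*(\xi m)=V_w^*\xi$, where $w=um^*=J_\phi\Lambda_\phi(mm^*)$ is fixed by $S_\phi^*$. For all $g\in\dom(S_H^*)$ we get
\[
\langle g,\xi[u]\rangle=\langle w\otimes g,\S\xi\rangle=\langle\xi,w\otimes S_H^*g\rangle=\langle\xi[u],S_H^*g\rangle.
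\]
Thus $\xi[u]$ lies in the domain of $S_H^{**}=S_H$ and is fixed by it.
\end{proof}

\begin{theorem}\label{thm:typeI}
Let $M$ be a type I factor, $(\H,\J,(\U_t))$ a Tomita correspondence over $(M,\phi)$ and $\T$ a twist on $\H\otimes_\phi\H$. There are a Tomita correspondence $(H,J,(U_t))$ over $\IC$, a twist $T$ on $H\otimes H$ and a unitary bimodule map $\F_\T(\H)\to L^2(M)\otimes\F_T(H)$ under which
\[
\Gamma_\T(\H,\J,(\U_t))=M\vntimes\Gamma_T(H,J,(U_t)),\qquad E_\T=\id\otimes\omega,
\]
where $\omega$ is the vacuum state. The twist $T$ is braided, compatible or local if and only if $\T$ has the same property.
\end{theorem}
\begin{proof}
We keep the identifications made above. Write $M=B(K)$ and $L^2(M)=K\otimes\overline K$. The algebra $N$ contains $B(K)\otimes1\otimes1$ and commutes with $1\otimes B(\overline K)\otimes1$. Hence $N=M\vntimes Q$, where $Q$ is the von Neumann algebra on $\F_T(H)$ formed by the matrix entries of the elements of $N$. An operator $y$ lies in $Q'$ if and only if $1\otimes y$ commutes with $s_\T(\xi)$ for all $\xi\in\H_\IR$.

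The operator $s_\T(\xi)$ is bounded on each $\F_n$, so the algebraic tensor product $L^2(M)\odot\F_T(H)_\fin$ is a core for it. By \eqref{eq:commute}, $1\otimes y$ commutes with $s_\T(\xi)$ if and only if
\[
\langle s_\T(\xi)(u\otimes f),u'\otimes yg\rangle=\langle u\otimes y^*f,s_\T(\xi)(u'\otimes g)\rangle
\]
for all $u,u'\in L^2(M)$ and $f,g\in\F_T(H)_\fin$. By polarization it is enough to take $u'=u$. By \eqref{eq:slice} the condition then becomes
\[
\langle s_T(\xi[u])f,yg\rangle=\langle y^*f,s_T(\xi[u])g\rangle,
\]
which says that $y$ commutes with $s_T(\xi[u])$. Lemma \ref{lem:slice} therefore gives $Q'=\Gamma_T(H,J,(U_t))'$, and so $Q=\Gamma_T(H,J,(U_t))$.

The formula for $E_\T$ follows from $\iota u=u\otimes\Omega$. Only locality remains to be checked. If $\T$ is compatible, then
\[
\F_\T(\J)N\F_\T(\J)=M'\vntimes\F_T(J)Q\F_T(J).
\]
This algebra commutes with $M\vntimes Q$ if and only if $\F_T(J)Q\F_T(J)\subset Q'$. By \eqref{eq:local}, $\T$ is local if and only if $T$ is.
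\end{proof}

\begin{remark}
For local twists the conditional expectations are faithful by Proposition \ref{prop:GNS}. Theorem \ref{thm:typeI} is then an isomorphism of operator-valued $W^*$-probability spaces, and for separable $\H$ it is exactly \cite[Theorem 6.3]{KW25}. Likewise, Theorem \ref{thm:corr} is \cite[Theorem 3.7]{KW25} without the separability assumption, and Theorem \ref{thm:modular} is \cite[Theorem 5.18]{KW25}.
\end{remark}

\end{document}
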